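\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\rel}{\mathrm{rel}}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Effective slip laws of squirmer type for Stokes swimmers covered by a thin layer of beating cilia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the squirmer model of Lighthill and Blake from the Stokes problem with resolved cilia. Finitely many bodies of arbitrary smooth shape swim freely in the whole space or in a container. Each carries a carpet of cilia whose length, amplitude and beat period are of order $\e$. For carpets with no spatial structure or regularity, assuming only a natural energy bound, we prove that the trajectories and the time-averaged flow agree up to $O(\e)$ with those of rigid squirmers, as long as these do not collide. The slip velocity is tangential and does not depend on the surroundings of the swimmer. For carpets that locally carry a metachronal wave with an arbitrary wave vector, we identify the slip velocity and the dissipated power through the Gram matrix of three cell solutions, with an algebraic error bound. The stroke need not be small compared to the spacing of the cilia, and the pattern may have defects.
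\end{abstract}

\section{Introduction}

Many microorganisms swim by means of a carpet of short cilia. Most models do not resolve the cilia. The organism is taken to be a rigid body with a prescribed tangential velocity on its surface. This is the \emph{squirmer model}, which goes back to Lighthill \cite{Lighthill} and Blake \cite{Blake71}. It is the standard starting point for studying how swimmers interact with each other and with walls \cite{ISP,AOS}, for optimization \cite{DZBV}, and for the mathematical theory of self-propelled bodies \cite{Galdi99,STT}. In these works the slip velocity is part of the model. We ask whether the model is the limit of the problem with resolved cilia, and how the slip depends on their stroke.

The classical answers are formal. In \cite{Taylor,Lighthill,Blake71,Brennen} the swimmer is bounded by an impermeable waving surface, and the flow is expanded for small amplitudes. Sublayer models \cite{Blake72,OV,HV} superpose the flows generated by slender cilia, and \cite{RLK} treats the carpet as an active porous medium. A resolved ciliate was compared numerically with a squirmer in \cite{IOI}. We are not aware of a convergence theorem that connects the two descriptions.

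Our starting point is an idea of Gahn and Neuss-Radu \cite{GNR}. For Stokes flow through a thin elastic porous layer, they decompose the velocity in the layer, and also the test functions, into cell solutions of two kinds. One kind carries the velocity of the solid, and the other carries the velocity of the adjacent fluid. The Gram matrix of these solutions yields a Navier-slip law that involves the velocity of the solid. We apply this decomposition to a layer that moves actively. In \cite{GNR} the layer is flat and periodic, its geometry is fixed, and its viscosity is of order $\e$. Here the layer is curved, its geometry changes by an amount of order one relative to the cell during each beat, and the viscosity is the same everywhere. As a result the friction is of order $1/\e$, and the Navier-slip law turns into a prescribed slip velocity.

The main difficulty is that the dissipation is also of order $1/\e$. There is no uniform $H^1$ bound, and the limit flow may have infinite energy. Moreover, a metachronal wave is in general only quasi-periodic in space, and a lattice of cilia on a closed surface has defects. We deal with the first point by the reciprocal theorem, used as in \cite{StoneSamuel}. For the second, we pose the cell problems in space and time, where a lattice translation acts as a phase shift. We then show that homogeneous Stokes flows carry little energy inside the carpet, which allows us to compare the flow with the cell solution on mesoscopic patches.

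The new results are the following:
\begin{itemize}
\item An $O(\e)$ error estimate between interacting ciliates and squirmers, for carpets without any spatial structure.
\item Cell formulas for the slip velocity and the power of a metachronal wave of finite amplitude and arbitrary wave vector.
\item Convergence, with a rate, for such waves on curved bodies, allowing for slow variation of the stroke and for defects.
\end{itemize}

For rough walls at rest, effective boundary conditions are well understood, see \cite{APV,JM}. There the slip is a correction of order $\e$ and the energy stays bounded. Our Lemma \ref{lem:local} is a layer-averaged estimate of the same nature as the large-scale Lipschitz estimates of Higaki, Prange and Zhuge \cite{HPZ}, from whom we also take the use of John domains. We give a direct proof of the form we need.

Section \ref{sec:micro} introduces the microscopic model, and Section \ref{sec:main} states the results. \textit{A priori} estimates are proved in Section \ref{sec:apriori} and two locality results in Section \ref{sec:local}. The limit problem is derived in Section \ref{sec:general} for general carpets and in Section \ref{sec:waves} for metachronal waves. Section \ref{sec:conclusion} discusses the results. Standard tools are collected in the appendix.

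\section{The microscopic model}\label{sec:micro}

\subsection{The microscopic geometry}

Let $\Oc$ be $\R^3$ or a bounded smooth domain. The rigid cores $B_1,\dots,B_n\subset\Oc$ of the swimmers are disjoint closures of bounded smooth domains with connected complements. We put $B:=\bigcup_jB_j$ and $\Sigma:=\partial B$. Let $\nu$ be the outer normal and $d$ the signed distance to $\Sigma$, and let
\[
B^\rho:=\{d\le\rho\},\qquad N_\rho:=\{0<d<\rho\}.
\]
We fix $r>0$ so small that $(\x,\rho)\mapsto\x+\rho\nu(\x)$ is a diffeomorphism for $\x\in\Sigma$, $|\rho|\le r$. Throughout, $\e$ is small compared to $r$. In their own frames, the cores together with their cilia occupy a compact set $S_\e(t)$ with $B\subset S_\e(t)\subset B^\e$. The cilia move with velocity $w_\e(t)$.

A configuration is a tuple $g=(g_1,\dots,g_n)$ of rigid motions $g_jx=Q_jx+a_j$. We denote by $\G_r$ the set of configurations for which $|a_j|\le1/r$, and the sets $g_jB_j\subset\Oc$ have distance at least $r$ from each other and from $\partial\Oc$. For $B\subset E\subset B^{r/4}$ let $E_j$ be the part of $E$ near $B_j$, and $gE:=\bigcup_jg_jE_j$. For a field $w$ supported in $B^{r/4}$ we define $g_*w$ by $g_*w(g_jx):=Q_jw(x)$ for $x$ near $B_j$, and by zero elsewhere.

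The local pattern of the beat is described by a flat carpet in the variables $y=(y',y_3)$ and $\tau$, which measure length and time in units of $\e$. We fix a constant $\Lambda\ge1$.

\begin{definition}[Stroke]\label{def:stroke}
A stroke consists of a lattice $\mathcal L\subset\R^2\times\{0\}$ with a fundamental cell $Y$ of diameter at most $\Lambda$, a wave vector $\kappa\in\R^2\times\{0\}$, and a measurable $1$-periodic family $(C(\tau),W(\tau))$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $C(\tau)=X_\tau(\{y_3\le\frac12\})$, where $X_\tau$ is a $\Lambda$-bi-Lipschitz homeomorphism of $\R^3$ that is the identity outside the slab $\{0<y_3<1\}$.
\item $W(\tau)$ is a divergence-free, $\Lambda$-Lipschitz field that vanishes outside this slab.
\item $C(\tau+\kappa\cdot k)=C(\tau)+k$ and $W(\tau+\kappa\cdot k,y+k)=W(\tau,y)$ for $k\in\mathcal L$.
\end{enumerate}
\end{definition}

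The solid $C(\tau)$ is a wall with protrusions, which may bend and overhang. By (iii), the cilia at the lattice point $k$ lag behind those at the origin by the phase $\kappa\cdot k$. No rationality is assumed for these phases.

\subsection{Notations}

We write $D(u):=\frac12(\nabla u+\nabla u^T)$ and $\sigma(u,p):=2D(u)-pI$. Let $\Hc$ be the completion of the divergence-free fields in $C_c^\infty(\Oc)^3$ with respect to
\[
a(u,v):=2\int D(u):D(v)\,dx=\int\nabla u:\nabla v\,dx .
\]
The space $V(g,E)$ consists of those $v\in\Hc$ that coincide with a rigid velocity field almost everywhere on each $g_jE_j$. For $v\in V(g,B)$, let $\xi(v)=(\xi_1,\dots,\xi_n)$ be these rigid fields in the body frames, that is, $\xi_j(x)=Q_j^Tv(g_jx)$ on $B_j$. The relative velocity near $B_j$ and its trace at height $\rho$ are
\[
v^{\rel}(x):=Q_j^Tv(g_jx)-\xi_j(x),\qquad \gamma^\rho(v)(\x):=v^{\rel}(\x+\rho\nu(\x)).
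\]
The norm $\|\cdot\|_*$ is dual to the norm $\|\theta\|_\infty+\mathrm{Lip}(\theta)$ for functions on $\Sigma$. Other unlabelled norms of functions are $L^2$-norms. The symbol $\lesssim$ means inequality up to a constant that depends on $B$, $\Oc$, $\Lambda$, $r$ and the final time $T$, but not on $\e$. We also use
\[
D_R:=(-R,R)^2\times(0,R),\qquad Z_R:=(-R/4,R/4)^2\times(0,2).
\]

\subsection{The microscopic problem}

The velocity $u_\e$, the pressure $p_\e$, the rigid velocities $\xi_\e$ and the configuration $g=g_\e(t)$ solve
\begin{subequations}\label{micro}
\begin{align}
-\Delta u_\e+\nabla p_\e=0,\quad\nabla\cdot u_\e&=0&&\text{in }\Oc\setminus gS_\e(t),\\
u_\e(g_jx)&=Q_j(\xi_{\e,j}+w_\e)(x)&&\text{for }x\in S_\e(t)_j,\\
u_\e&=0&&\text{on }\partial\Oc\text{ or at infinity},\\
\int_{\partial(g_jS_\e(t)_j)}\sigma(u_\e,p_\e)\nu\cdot\eta\,dS&=0&&\text{for all rigid fields }\eta,\\
\tfrac{d}{dt}g_jx=Q_j\xi_{\e,j}(x),\quad g_j(0)&=\mathrm{id}.\label{ode}
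\end{align}
\end{subequations}
The fourth line says that no external force or torque acts on the swimmers.

\medskip\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $S_\e$ and $w_\e$ are measurable and $\e$-periodic in $t$. The field $w_\e(t)\in H^1(\R^3)^3$ is divergence-free, vanishes outside $N_\e$, and satisfies $\|\nabla w_\e(t)\|^2\le\Lambda/\e$.
\item\label{A2} We have $|\nabla w_\e|\le\Lambda/\e$. For almost every $\x\in\Sigma$ there are a stroke and a rotation $O=O(\x)$ with $Oe_3=\nu(\x)$, both independent of $\e$. There are numbers $R=R_\e\to\infty$ and $\delta=\delta_\e\to0$ with $R\e\to0$, and sets $\Nc_\e\subset\Sigma$ with area $|\Nc_\e|\to0$, such that the following holds. For $\x\notin\Nc_\e$ there are a time $t_0$ and a measurable family of Lipschitz maps $\Psi_\tau:\overline{D_R}\to\R^3$, $0\le\tau\le1$, such that with $t=t_0+\e\tau$:
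\begin{enumerate}[label=(\roman*)]
\item $|\Psi_\tau(0)-\x|\le\Lambda\e$ and $|\e^{-1}\nabla\Psi_\tau-O|\le\delta$;
\item if $y_3=0$ or $y_3\ge1$, then $\Psi_\tau(y)$ is independent of $\tau$ and $d(\Psi_\tau(y))=\e y_3$;
\item $\Psi_\tau(y)\in S_\e(t)$ if and only if $y\in C(\tau)$;
\item $|\nabla(O^Tw_\e(t)\circ\Psi_\tau-W(\tau))|\le\delta$.
\end{enumerate}
\end{enumerate}

Assumption \ref{A1} expresses that the cilia are incompressible and move with speed of order one. The values of $w_\e$ outside $S_\e$ are only an extension. Assumption \ref{A2} is used only for Theorem \ref{thm:waves}. It says that, away from a set of defects, the carpet looks like a slightly distorted stroke on patches of $R\times R$ cells.

\begin{definition}[Weak formulation of the microscopic model]
For given $t$ and $g\in\G_r$, the velocity is the unique $u_\e\in g_*w_\e(t)+V(g,S_\e(t))$ with
\begin{equation}\label{weak}
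a(u_\e,v)=0\qquad\text{for all }v\in V(g,S_\e(t)).
\end{equation}
A weak solution of \eqref{micro} is an absolutely continuous curve $g_\e$ that satisfies \eqref{ode} with $\xi_\e:=\xi(u_\e)$.
\end{definition}

There is a unique weak solution as long as $g_\e$ stays in $\G_r$, see the appendix. Since $u_\e-g_*w_\e$ is admissible in \eqref{weak}, the power dissipated in the fluid is
\begin{equation}\label{power}
P_\e(t):=2\int_{\Oc\setminus gS_\e}|D(u_\e)|^2dx=2\int_{\Oc\setminus gS_\e}D(u_\e):D(g_*w_\e)\,dx.
\end{equation}

\begin{example}[Metachronal waves on an arbitrary body]\label{ex}
Divide $\Sigma$ into finitely many patches $\varphi(\omega)$, where $\omega\subset\R^2$ is a polygon and $\varphi$ a smooth embedding of $\overline\omega$. On each closed patch, choose a smooth function $\Theta$ and volume-preserving diffeomorphisms $\Xi(\x,\theta,\cdot)$ of $\R^3$. We require that $\Xi$ is smooth in all variables, $1$-periodic in $\theta$, and the identity outside a fixed compact subset of $(0,1)^3$. The set $\Xi(\x,\theta,\{y_3\le\frac12\})$ represents the wall with a cilium, or a tuft of cilia, at phase $\theta$.

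For $k\in\Z^2$ with $\e(k+[0,1]^2)\subset\omega$, put $\x_k:=\varphi(\e k)$ and
$A_ky:=\x_k+\e(\nabla\varphi(\e k)y'+y_3\nu(\x_k))$. Let $X_\e(t)$ be given by
\[
A_k\circ\Xi\big(\x_k,(t-\Theta(\x_k))/\e,\cdot\big)\circ A_k^{-1}
\]
wherever one of these maps differs from the identity, and by the identity elsewhere. Set $S_\e(t):=X_\e(t)(B^{\e/2})$ and $w_\e:=\partial_tX_\e\circ X_\e^{-1}$. Nothing has to match across the edges of the patches.
\end{example}

\section{Main results}\label{sec:main}

\subsection{The case of general carpets}

For a tangential field $s\in L^2(\Sigma)^3$, the squirmer model reads
\begin{subequations}\label{macro}
\begin{align}
-\Delta u+\nabla p=0,\quad\nabla\cdot u&=0&&\text{in }\Oc\setminus gB,\\
u(g_j\x)&=Q_j(\xi_j+s)(\x)&&\text{for }\x\in\partial B_j,\\
u&=0&&\text{on }\partial\Oc\text{ or at infinity},\\
\int_{g_j\partial B_j}\sigma(u,p)\nu\cdot\eta\,dS&=0&&\text{for all rigid fields }\eta,\\
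\tfrac{d}{dt}g_jx=Q_j\xi_j(x),\quad g_j(0)&=\mathrm{id}.\label{odemacro}
\end{align}
\end{subequations}
As $s$ may be discontinuous, we define solutions by transposition. A \emph{load} is a pair $F=(f,\ell)$, where $f\in L^2$ has compact support in $\Oc\setminus gB$ and $\ell$ is a linear form on the tuples $\xi$. We write $\langle F,v\rangle:=\int f\cdot v\,dx+\ell(\xi(v))$ and $\|F\|:=\|f\|+|\ell|$. For small $\rho\ge0$ let $\phi^\rho\in V(g,B^\rho)$ solve
\begin{equation}\label{dual}
a(\phi^\rho,v)=\langle F,v\rangle\qquad\text{for all }v\in V(g,B^\rho).
\end{equation}
Its pressure $\pi^\rho$ is taken in $L^2$, with mean zero if $\Oc$ is bounded. Let $h^\rho=h^\rho(g,F)$ be the traction $\sigma(\phi^\rho,\pi^\rho)\nu$ on $g\partial B^\rho$, written in the body frames and pulled back to $\Sigma$ together with the surface element.

We call $(u,\xi,g)$ a weak solution of \eqref{macro} if \eqref{odemacro} holds and, for all loads,
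\begin{equation}\label{veryweak}
\int f\cdot u\,dx+\ell(\xi)=\int_\Sigma h^0(g,F)\cdot s\,dS.
\end{equation}
For smooth $s$ this is the reciprocal theorem applied to the classical solution. Equation \eqref{veryweak} determines $u$ and $\xi$, and $\xi$ is a Lipschitz function of $g\in\G_r$ by Lemma \ref{lem:traction}. Hence the trajectory is unique.

We now define the slip of a carpet. For each $j$, solve \eqref{weak} for the $j$-th swimmer alone in $\R^3$, with $g_j=\mathrm{id}$. Call the solution $u^*_{\e,j}$, and let $P_\e^*$ be the sum of the $n$ powers. Put
\begin{equation}\label{seps}
\gamma_\e^*:=\gamma^{2\e}(u^*_{\e,j})\ \text{ on }\partial B_j,\qquad
\bar\gamma_\e:=\fint_0^\e\gamma_\e^*\,dt,\qquad
s_\e:=\bar\gamma_\e-(\bar\gamma_\e\cdot\nu)\nu .
\end{equation}
The field $s_\e$ is tangential, and on $\partial B_j$ it depends only on the $j$-th swimmer. It satisfies $\|s_\e\|\lesssim1$ by Lemma \ref{lem:apriori}.

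\begin{theorem}\label{thm:general}
Assume \ref{A1}. Let $s$ be a tangential field with $\|s\|\lesssim1$, and suppose that the solution $(u,\xi,g)$ of \eqref{macro} stays in $\G_{2r}$ on $[0,T]$. If $E:=\e+\|s-s_\e\|_*$ is small enough, then the solution of \eqref{micro} exists on $[0,T]$, and
\begin{equation}\label{est1}
\sup_{[0,T]}|g_\e-g|\lesssim E.
\end{equation}
Moreover, for $0\le t\le T-\e$ and every compact set $\mathcal K\subset\Oc\cap\{|x|\le1/r\}$ at distance at least $r$ from $g(t)B$,
\begin{equation}\label{est2}
\Big|\fint_t^{t+\e}\xi_\e-\xi(t)\Big|+\Big\|\fint_t^{t+\e}u_\e-u(t)\Big\|_{L^2(\mathcal K)}\lesssim E.
\end{equation}
In particular, for $s=s_\e$ all these errors are $O(\e)$.
\end{theorem}

\subsection{The case of metachronal waves}

Fix a stroke. Let $\Xc$ be the space of fields $v(\tau,y)$ with $\nabla_yv\in L^2((0,1)\times Y\times\R)$ and $\nabla_y\cdot v=0$, which vanish for $y_3<0$ and satisfy
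\[
v(\tau+1,y)=v(\tau,y)=v(\tau+\kappa\cdot k,y+k)\qquad\text{for }k\in\mathcal L.
\]
Let $\Xc_0$ be the subspace of fields with $v(\tau)=0$ on $C(\tau)$. We define
\[
a_Y(u,v):=\frac2{|Y|}\int_0^1\!\!\int_{(Y\times\R)\setminus C(\tau)}\!\!D(u):D(v)\,dy\,d\tau,\qquad
[v]:=\int_0^1\!\!\fint_Yv(\tau,y',2)\,dy'd\tau .
\]
The third component of $[v]$ is zero by incompressibility, so we regard $[v]$ as an element of $\R^2$. The cell solutions are defined as follows:
\begin{equation}\label{cell}
\begin{aligned}
&q^\Gamma\text{ minimizes }a_Y(v,v)\text{ over }v\in W+\Xc_0\text{ with }[v]=0,\\
&q_i\text{ minimizes }a_Y(v,v)\text{ over }v\in\Xc_0\text{ with }[v]=e_i,\quad i=1,2.
\end{aligned}
\end{equation}
Their Gram matrix has the entries
\[
K_{ij}:=a_Y(q_i,q_j),\qquad L_i:=a_Y(q^\Gamma,q_i),\qquad L^\Gamma:=a_Y(q^\Gamma,q^\Gamma).
\]
Under \ref{A2}, the effective slip and the effective power density are
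\begin{equation}\label{formula}
s_0(\x):=-O(\x)K^{-1}L,\qquad P_0(\x):=L^\Gamma-K^{-1}L\cdot L,
\end{equation}
where the coefficients belong to the stroke at $\x$, and $\R^2$ is identified with $\R^2\times\{0\}$.

\begin{theorem}\label{thm:waves}
Assume \ref{A1} and \ref{A2}, and put $\eta_\e:=R^{-1/2}+\delta+|\Nc_\e|^{1/2}+R\e$. Then $s_0$ and $P_0$ are bounded and measurable, and for small $\e$
\begin{equation}\label{est3}
\|s_\e-s_0\|_*\lesssim\eta_\e.
\end{equation}
Hence, if the squirmers with slip $s_0$ stay in $\G_{2r}$ on $[0,T]$, then \eqref{est1} and \eqref{est2} hold with $s=s_0$ and with $\eta_\e$ on the right-hand side. In addition, for $0\le t\le T-\e$,
\begin{equation}\label{est4}
\Big|\e\fint_t^{t+\e}P_\e-\int_\Sigma P_0\,dS\Big|\lesssim\eta_\e.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The carpets of Example \ref{ex} satisfy \ref{A1} and \ref{A2} with $\eta_\e\lesssim\e^{1/5}$. If $\Theta\circ\varphi$ is affine on each patch, one can take $\eta_\e\lesssim\e^{1/4}$. The implied constants depend also on $\varphi$, $\Theta$ and $\Xi$.
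\end{corollary}

\section{\textit{A priori} estimates}\label{sec:apriori}

In this section $t$ and $g\in\G_r$ are fixed, \ref{A1} holds, and $\gamma_\e:=\gamma^{2\e}(u_\e)$. The results apply in particular to the isolated swimmers $u^*_{\e,j}$.

For $v\in V(g,B)$ we have $|\xi(v)|\lesssim\|\nabla v\|$ by the Sobolev inequality, and $v^{\rel}=0$ on $B$. Integration along the normals therefore gives
\begin{equation}\label{trace}
\|\gamma^{2\e}(v)\|^2+\e^{-1}\|v^{\rel}\|^2_{L^2(N_{2\e})}\lesssim\e\|\nabla v^{\rel}\|^2_{L^2(N_{2\e})}\lesssim\e\|\nabla v\|^2 .
\end{equation}

\begin{lemma}\label{lem:apriori}
It holds that $\|\nabla u_\e\|\lesssim\e^{-1/2}$, $\|\gamma_\e\|\lesssim1$ and $\|\gamma_\e\cdot\nu\|_*\lesssim\e$.
\end{lemma}
\begin{proof}
Testing \eqref{weak} with $u_\e-g_*w_\e$ gives $\|\nabla u_\e\|\le\|\nabla w_\e\|$, which is the first bound. The second follows from \eqref{trace}. For the third, extend a Lipschitz function $\theta$ on $\Sigma$ constantly along the normals. Since $u_\e^{\rel}$ is divergence-free, \eqref{trace} yields
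\[
\Big|\int_{\partial B^{2\e}}\theta\,u_\e^{\rel}\cdot\nu\,dS\Big|=\Big|\int_{N_{2\e}}u_\e^{\rel}\cdot\nabla\theta\,dx\Big|\lesssim\e\,\mathrm{Lip}(\theta).
\]
The surface elements of $\partial B^{2\e}$ and $\Sigma$ differ by a factor $1+O(\e)$.
\end{proof}

The energy estimate only gives $|\xi_\e|\lesssim\e^{-1/2}$. The next lemma improves this. From now on, constants in estimates that involve a load may also depend on an upper bound for $|x|$, and a lower bound for the distance to $gB$, on the support of $f$.

\begin{lemma}\label{lem:recip}
For every load $F$ and every $v\in V(g,B)$,
\begin{equation}\label{green}
a(\phi^{2\e},v)=\langle F,v\rangle-\int_\Sigma h^{2\e}\cdot\gamma^{2\e}(v)\,dS.
\end{equation}
In particular,
\begin{equation}\label{recip}
\langle F,u_\e\rangle=\int_\Sigma h^{2\e}\cdot\gamma_\e\,dS.
\end{equation}
Consequently $|\xi_\e|\lesssim1$, and $u_\e$ is uniformly bounded in $L^2$ on bounded sets at a fixed distance from $gB$.
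\end{lemma}
\begin{proof}
Since $D(\phi^{2\e})=0$ in $gB^{2\e}$, integration by parts outside this set gives
\[
a(\phi^{2\e},v)=\int f\cdot v\,dx-\int_{g\partial B^{2\e}}\sigma(\phi^{2\e},\pi^{2\e})\nu\cdot v\,dS.
\]
Every tuple $\xi$ is attained by some $v\in V(g,B^{2\e})$. Comparing with \eqref{dual}, we see that the boundary term, including its sign, equals $\ell(\xi)$ when $v$ is replaced by the rigid fields belonging to $\xi$. Splitting $v$ on the boundary into its rigid and relative parts proves \eqref{green}. As $\phi^{2\e}\in V(g,S_\e(t))$, the left-hand side vanishes for $v=u_\e$. This is \eqref{recip}. By Lemmas \ref{lem:apriori} and \ref{lem:traction} we get $|\langle F,u_\e\rangle|\lesssim\|F\|$, and the last claims follow by duality.
\end{proof}

\section{Locality results}\label{sec:local}

We first show that the flow in the carpet hardly depends on walls or other swimmers.

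\begin{proposition}\label{prop:intrinsic}
Under \ref{A1}, for all $t$ and $g\in\G_r$,
\[
\|\gamma_\e-\gamma_\e^*\|\lesssim\e,\qquad|P_\e-P_\e^*|\lesssim1.
\]
\end{proposition}
\begin{proof}
\textit{Step 1: (Transplanting the isolated flows)} Let $U_j$ be the shell $\{r/8<d<r/4\}$ around $B_j$, which is connected. Let $\chi_j$ be a cut-off that equals one near $B_j^{r/8}$ and is supported in the interior of $B_j^{r/4}$. By Lemma \ref{lem:recip} and interior regularity, $u^*_{\e,j}$ is bounded in $C^2(\overline{U_j})$. Its pressure $p_j^*$, normalized to mean zero on $U_j$, is bounded in $C^1(\overline{U_j})$. The function $\nabla\chi_j\cdot u^*_{\e,j}=\nabla\cdot(\chi_ju^*_{\e,j})$ has mean zero. So it is the divergence of some $b_j$ that is bounded in $H^2_0(U_j)^3$, see \cite[Section III.3]{GaldiBook}. Put
\[
z_j:=\chi_ju^*_{\e,j}-b_j,\qquad f_j:=\big(-\Delta z_j+\nabla(\chi_jp_j^*)\big)1_{U_j},
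\]
and $z:=g_*\sum_jz_j$, $f:=g_*\sum_jf_j$. Then $z\in g_*w_\e+V(g,S_\e)$ and $\|f\|\lesssim1$. We claim that
\begin{equation}\label{zeq}
a(z,v)=\int f\cdot v\,dx\qquad\text{for all }v\in V(g,S_\e).
\end{equation}
By the same cut-off construction, write $v=v_1+v_2$ with divergence-free summands, where $v_1$ is supported in $gB^{r/8}$ and $v_2$ vanishes on $gB^{r/32}$. The part of $v_1$ near the $j$-th body is admissible for the isolated problem, and $z_j=u^*_{\e,j}$ on its support. Hence $a(z,v_1)=0$. Integration by parts gives $a(z,v_2)=\int f\cdot v_2\,dx$, and $v_2=v$ on the support of $f$. This proves \eqref{zeq}.

\textit{Step 2: (Estimate of the difference)} Let $\phi^{2\e}$ solve \eqref{dual} for $F=(-f,0)$, and put $\psi:=u_\e-z-\phi^{2\e}\in V(g,S_\e)$. From \eqref{weak}, \eqref{zeq}, \eqref{green} and \eqref{trace},
\[
\|\nabla\psi\|^2=\langle F,\psi\rangle-a(\phi^{2\e},\psi)=\int_\Sigma h^{2\e}\cdot\gamma^{2\e}(\psi)\,dS\lesssim\e^{1/2}\|\nabla\psi\|.
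\]
Thus $\|\nabla\psi\|\lesssim\e^{1/2}$, and $\|\gamma^{2\e}(\psi)\|\lesssim\e$ by \eqref{trace}. Since $\phi^{2\e}$ is rigid on $gB^{2\e}$, we have $\gamma^{2\e}(\psi)=\gamma_\e-\gamma_\e^*$. For the same reason, \eqref{power} gives $|P_\e-P_\e^*|\lesssim\|\nabla\psi\|\,\|\nabla w_\e\|\lesssim1$.
\end{proof}

The second result is a counterpart on the scale of a patch. Let $C=X(\{y_3\le\frac12\})$ with $X$ as in Definition \ref{def:stroke}(i). Then $|X(y)-y|\le\Lambda+1$. For large $R$, the domains
\[
\Dc:=X\big((-\tfrac34R,\tfrac34R)^2\times(\tfrac12,\tfrac34R)\big),\qquad
\Dc':=X\big((-2R,2R)^2\times(\tfrac12,2R)\big)
\]
therefore satisfy $D_{R/2}\setminus C\subset\Dc\subset D_R\setminus C\subset\Dc'$. Lemma \ref{lem:john} applies to both, with constants independent of $R$.

\begin{lemma}\label{lem:local}
Let $R$ be large, and let $v\in H^1(D_R)^3$ be divergence-free with $v=0$ on $C\cap D_R$. Suppose that for some $G\in L^2(\Dc)^{3\times3}$,
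\[
\int\nabla v:\nabla\phi\,dy=\int G:\nabla\phi\,dy\qquad\text{for all divergence-free }\phi\in H^1_0(\Dc)^3.
\]
Then
\[
\|\nabla v\|_{L^2(Z_R)}\lesssim R^{-1/2}\|\nabla v\|_{L^2(D_R)}+\|G\|.
\]
\end{lemma}
\begin{proof}
Put $M:=\|\nabla v\|_{L^2(D_R)}+\|G\|$. Lemma \ref{lem:john} provides a pressure $p$ with $\|p\|\lesssim M$. We extend $p$ and $G$ by zero, and $v$ by zero to $y_3<0$. Choose $\chi\in C_c^\infty((-R/2,R/2)^3)$ with $\chi=1$ on $(-R/4,R/4)^3$ and $|\nabla^k\chi|\lesssim R^{-k}$. If $\phi\in H^1_{\rm loc}(\R^3)^3$ vanishes on $C$, then $\chi\phi\in H^1_0(\Dc)^3$. Testing with $\chi\phi$ gives
\begin{equation}\label{cut}
\int\nabla(\chi v):\nabla\phi=\int\chi p\,\nabla\cdot\phi+\int\chi G:\nabla\phi+\int f\cdot\phi,
\end{equation}
where $f:=p\nabla\chi+G\nabla\chi-2\nabla v\nabla\chi-v\Delta\chi$. Let $k:=\nabla\cdot(\chi v)=v\cdot\nabla\chi$. The Poincar\'e inequality in the vertical direction yields
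\[
\|k\|\lesssim M,\qquad\|f\|+\|\nabla k\|+\|k\|_{L^2(\{y_3<2\})}\lesssim M/R.
\]

In the half-space $\mathbb H:=\{y_3>2\}$, which does not meet $C$, solve
\[
-\Delta v_0+\nabla p_0=f,\qquad\nabla\cdot v_0=k,\qquad v_0=0\ \text{ on }\partial\mathbb H.
\]
As $f$ is supported in $\{y_3<R\}$, its norm in the dual of $\dot H^1_0(\mathbb H)$ is $\lesssim R\|f\|\lesssim M$. By Lemma \ref{lem:half},
\[
\|\nabla v_0\|+\|p_0\|\lesssim M,\qquad\|\nabla^2v_0\|+\|\nabla p_0\|\lesssim M/R.
\]
The inequality $\|\theta\|^2_{L^2(\partial\mathbb H)}\le2\|\theta\|\,\|\partial_3\theta\|$ then gives
\[
\|\partial_3v_0-p_0e_3\|_{L^2(\partial\mathbb H)}\lesssim R^{-1/2}M.
\]

Extend $v_0$ by zero and put $\psi:=\chi v-v_0$. This field vanishes on $C$. Its divergence is $k$ in $\{y_3<2\}$ and zero in $\mathbb H$. We test \eqref{cut} and the equation for $v_0$ with $\psi$ and subtract:
\[
\|\nabla\psi\|^2=\int_{\{y_3<2\}}(\chi pk+f\cdot\psi)+\int\chi G:\nabla\psi+\int_{\partial\mathbb H}(\partial_3v_0-p_0e_3)\cdot\psi .
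\]
Since $\psi=0$ for $y_3\le0$, its $L^2$-norms on $\{y_3<2\}$ and on $\partial\mathbb H$ are $\lesssim\|\nabla\psi\|$. Hence
\[
\|\nabla\psi\|^2\lesssim M^2/R+(R^{-1/2}M+\|G\|)\|\nabla\psi\|.
\]
The claim follows because $\psi=v$ on $Z_R$.
\end{proof}

\section{Derivation of the limit problem for general carpets}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We work on the maximal subinterval of $[0,T]$ on which $g_\e\in\G_r$. There $|\dot g_\e|\lesssim1$ by Lemma \ref{lem:recip}. From \eqref{recip}, Proposition \ref{prop:intrinsic} and Lemma \ref{lem:traction},
\begin{equation}\label{inst}
\langle F,u_\e(t)\rangle=\int_\Sigma h^0(g_\e(t),F)\cdot\gamma_\e^*(t)\,dS+O(\e)\|F\|.
\end{equation}
During one period, $g_\e$ changes by $O(\e)$. The mean of $\gamma_\e^*$ over any period is $\bar\gamma_\e$, and $\|\bar\gamma_\e-s\|_*\lesssim E$ by Lemma \ref{lem:apriori}. Since $h^0$ is Lipschitz in $g$ and on $\Sigma$, averaging \eqref{inst} gives
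\begin{equation}\label{avg}
\fint_t^{t+\e}\langle F,u_\e\rangle\,dt'=\int_\Sigma h^0(g_\e(t),F)\cdot s\,dS+O(E)\|F\|.
\end{equation}

Write \eqref{odemacro} as $\dot g=\mathcal Z(g)$. The vector field $\mathcal Z$ is bounded and Lipschitz on $\G_r$. Using \eqref{avg} for the loads $(0,\ell)$, and again that $g_\e$ changes by $O(\e)$ in a period, we obtain
\[
g_\e(t+\e)-g_\e(t)=\int_t^{t+\e}\mathcal Z(g_\e)\,dt'+O(\e E).
\]
We sum over the complete periods in $[0,t]$. The remaining interval contributes $O(\e)$, so
\[
g_\e(t)=\mathrm{id}+\int_0^t\mathcal Z(g_\e)\,dt'+O(E).
\]
The Gronwall inequality gives $|g_\e-g|\lesssim E$. For small $E$, this keeps $g_\e$ away from the boundary of $\G_r$, so the interval is all of $[0,T]$. This proves \eqref{est1}.

Finally, let $f$ be supported in $\mathcal K$. By \eqref{est1} and Lemma \ref{lem:traction} we may replace $g_\e(t)$ by $g(t)$ in \eqref{avg}. We subtract \eqref{veryweak} and take the supremum over $\|F\|\le1$ to obtain \eqref{est2}.
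\end{proof}

\section{Derivation of the limit problem for metachronal waves}\label{sec:waves}

We begin with the cell problems. For $v\in\Xc$ one has
\begin{equation}\label{korn}
2\int|D(v)|^2=\int|\nabla v|^2,
\end{equation}
with both integrals over $(0,1)\times Y\times\R$. Indeed, integration in $\tau$ makes all densities $\mathcal L$-periodic, so integration by parts produces no lateral terms. For a cut-off $\theta(y_3)$ that passes from one to zero between the heights $H$ and $2H$, we get
\[
\int\theta\,\partial_iv_j\,\partial_jv_i=-\int\theta'\,v\cdot\nabla v_3 .
\]
Since $\|v\|_{L^2(\{y_3<2H\})}\lesssim H\|\nabla v\|$, the right-hand side tends to zero as $H\to\infty$, and \eqref{korn} follows.

Thus $(\Xc_0,a_Y)$ is a Hilbert space. The map $[\,\cdot\,]:\Xc_0\to\R^2$ is continuous. It is onto, as one sees from shear flows supported in $\{y_3\ge1\}$. Therefore the problems \eqref{cell} have unique solutions, and $K$ is positive definite.

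\begin{proposition}\label{prop:cell}
Let $c:=-K^{-1}L$ and $q:=q^\Gamma+c_1q_1+c_2q_2$. Then:
\begin{enumerate}[label=(\roman*)]
\item $[q]=c$ and $a_Y(q,W)=L^\Gamma-K^{-1}L\cdot L$, and both quantities are $\lesssim1$ in modulus.
\item $\int_0^1\|\nabla q(\tau)\|^2_{L^2(D_R)}d\tau\lesssim R^2$ for $R\ge1$.
\item For almost every $\tau$ we have $\int\nabla q(\tau):\nabla\phi\,dy=0$ for all compactly supported, divergence-free $\phi\in H^1(\R^3)^3$ that vanish on $C(\tau)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Following \cite{GNR}, we decompose a test function $\phi\in\Xc_0$ as
\[
\phi=[\phi]_1q_1+[\phi]_2q_2+\phi^0,\qquad\phi^0\in\Xc_0,\quad[\phi^0]=0 .
\]
By minimality, $\phi^0$ is $a_Y$-orthogonal to all three cell solutions. Hence, for every $m\in\R^2$,
\begin{equation}\label{gram}
a_Y(q^\Gamma+m_1q_1+m_2q_2,\phi)=(Km+L)\cdot[\phi].
\end{equation}
For $m=c$ this says that $a_Y(q,\phi)=0$ for all $\phi\in\Xc_0$. Taking $\phi=q-W$ gives
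\[
a_Y(q,W)=a_Y(q,q)=L^\Gamma-K^{-1}L\cdot L.
\]
By \eqref{korn}, the same orthogonality gives $\|\nabla q\|\le\|\nabla W\|$ on $(0,1)\times Y\times\R$. This proves (i). It also proves (ii), because $\int_0^1|\nabla q|^2d\tau$ is $\mathcal L$-periodic.

For (iii), let $\phi\in L^2(\R,H^1(\R^3))^3$ have compact support, be divergence-free, and vanish on $C(\tau)$. The locally finite sum
\[
\sum_{l\in\Z,\ k\in\mathcal L}\phi(\tau+l+\kappa\cdot k,y+k)
\]
belongs to $\Xc_0$. Testing with it and unfolding gives $\int_\R\int_{\R^3}\nabla q:\nabla\phi=0$. Now fix a ball. For $\tau\in(0,1)$, choose $\phi(\tau)$ as the Riesz representative of $\phi\mapsto\int\nabla q(\tau):\nabla\phi$ among the divergence-free $H^1_0$-fields on this ball that vanish on $C(\tau)$. It follows that this representative is zero for almost every $\tau$. A countable family of balls gives (iii).
\end{proof}

Next we compare the flow of the isolated swimmers with $q$. Let $v_\e$ denote the relative velocity $(u^*_{\e,j})^{\rel}$ near $B_j$. For $\x\notin\Nc_\e$ we define
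\[
\tilde v(\tau,y):=O^Tv_\e(t_0+\e\tau,\Psi_\tau(y)).
\]
By \ref{A2}(i), $\Psi_\tau(D_R)$ lies in the ball $\mathcal B(\x)$ with centre $\x$ and radius $c_0R\e$, for a fixed constant $c_0$. We put
\[
\mathcal E(\x)^2:=\frac1{\e R^2}\fint_0^\e\int_{\mathcal B(\x)}|\nabla v_\e|^2\,dx\,dt .
\]
A change of variables gives $\int_0^1\|\nabla\tilde v\|^2_{L^2(D_R)}d\tau\lesssim R^2\mathcal E(\x)^2$. Each point lies in $\mathcal B(\x)$ only for a set of $\x$ of area $\lesssim(R\e)^2$. So Lemmas \ref{lem:apriori} and \ref{lem:recip} imply
\begin{equation}\label{Ebound}
\int_\Sigma\mathcal E^2\,dS\lesssim1.
\end{equation}

\begin{proposition}\label{prop:corrector}
For small $\e$ and $\x\notin\Nc_\e$, with $q$ belonging to the stroke at $\x$,
\[
\Big(R^{-2}\int_0^1\|\nabla(\tilde v-q)\|^2_{L^2(Z_R)}d\tau\Big)^{1/2}\lesssim(R^{-1/2}+\delta)(1+\mathcal E(\x)).
\]
\end{proposition}
\begin{proof}
Fix $\tau$ as in Proposition \ref{prop:cell}(iii), and put
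\[
M:=R+\|\nabla\tilde v\|_{L^2(D_R)}+\|\nabla q\|_{L^2(D_R)}.
\]
The field $v_\e$ solves the Stokes equations in $\Psi_\tau(\Dc)$. Up to a dilation, this set is a uniformly bi-Lipschitz image of a cube. By Lemma \ref{lem:john}, the pressure there is bounded in $L^2$ by $\nabla v_\e$. We change variables in the weak equation with pressure and use \ref{A2}(i). This gives a tensor $G_1$ with $\|G_1\|\lesssim\delta M$ and
\[
\int\nabla\tilde v:\nabla\phi=\int G_1:\nabla\phi\qquad\text{for all divergence-free }\phi\in H^1_0(\Dc)^3.
\]
In the same way, $\|\nabla\cdot\tilde v\|_{L^2(D_R)}\lesssim\delta M$.

The field $m:=O^Tw_\e\circ\Psi_\tau-W$ vanishes for $y_3\ge1$. So \ref{A2}(iv) gives $\|\nabla m\|_{L^2(D_R)}\lesssim\delta R$. By \ref{A2}(iii), the field $\tilde v-q-m$ vanishes on $C(\tau)\cap D_R$. Its divergence has norm $\lesssim\delta M$. Extend this divergence by a constant to $\Dc'\setminus D_R$, in such a way that its mean over $\Dc'$ is zero. Lemma \ref{lem:john} then yields $b\in H^1_0(\Dc')^3$ with $\|\nabla b\|\lesssim\delta M$ such that
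\[
v:=\tilde v-q-m-b
\]
is divergence-free in $D_R$. This field satisfies the hypotheses of Lemma \ref{lem:local} with $G=G_1-\nabla m-\nabla b$. Therefore
\[
\|\nabla(\tilde v-q)\|_{L^2(Z_R)}\lesssim(R^{-1/2}+\delta)M.
\]
We square, integrate in $\tau$, and use Proposition \ref{prop:cell}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:waves}]
\textit{Step 1: (Local averages)} Let $\zeta\ge0$ be a smooth function on $[0,\infty)$, supported in $[0,\frac18]$, with $\int_{\R^2}\zeta(|y'|)\,dy'=1$. For functions on $\Sigma$ define
\[
\Mc f(\x):=(R\e)^{-2}\int_\Sigma\zeta\Big(\frac{|\x-\x'|}{R\e}\Big)f(\x')\,dS(\x').
\]
The kernel is symmetric and has integral $1+O(R\e)$. Hence
\begin{equation}\label{moll}
\|\Mc f\|\lesssim\|f\|,\qquad\|\Mc f-f\|_*\lesssim R\e\|f\|.
\end{equation}
Let $\Pi$ be the nearest-point projection onto $\Sigma$. Define a density $\mu_\e$ on $\Sigma$ by requiring, for all bounded $\theta$,
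\[
\int_\Sigma\theta\mu_\e\,dS=\e\fint_0^\e\int_{N_\e\setminus S_\e(t)}(\theta\circ\Pi)\,2D(v_\e):D(w_\e)\,dx\,dt .
\]
By \eqref{power} we have $\int_\Sigma\mu_\e\,dS=\e\fint_0^\e P_\e^*\,dt$. The bounds $|\nabla w_\e|\le\Lambda/\e$ and $\|\nabla v_\e\|_{L^2(N_\e)}\lesssim\e^{-1/2}$ give $\|\mu_\e\|\lesssim1$.

\textit{Step 2: (Identification of the averages)} Fix $\x\notin\Nc_\e$. For small $\e$, conditions (i) and (ii) of \ref{A2} have the following consequences:
\begin{itemize}
\item $\Psi_\tau(Z_R)$ contains all $x\in N_{2\e}$ with $|\Pi x-\x|\le R\e/8$;
\item $|\Pi\Psi_\tau(y)-\x|/(R\e)=|y'|/R+O(\delta+R^{-1})$ on $Z_R$;
\item $y'\mapsto\Psi_\tau(y',2)$ takes values in $\partial B^{2\e}$ and is independent of $\tau$, and its composition with $\Pi$ has area element $\e^2(1+O(\delta+R^{-1}))$.
\end{itemize}
Write $\zeta_R(y'):=R^{-2}\zeta(|y'|/R)$. We change variables, using \ref{A2}(iii) and (iv) for the second formula, and obtain
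\begin{align*}
O^T\Mc\bar\gamma_\e(\x)&=\int_0^1\int_{\R^2}\zeta_R\,\tilde v(\tau,y',2)\,dy'd\tau+O\big((\delta+R^{-1})\mathcal E(\x)\big),\\
\Mc\mu_\e(\x)&=\int_0^1\int_{Z_R\setminus C(\tau)}\zeta_R\,2D(\tilde v):D(W)\,dy\,d\tau+O\big((\delta+R^{-1})\mathcal E(\x)\big).
\end{align*}
Both $\tilde v$ and $q$ vanish at $y_3=0$, so their traces at $y_3=2$ are controlled by their gradients in $Z_R$. By Proposition \ref{prop:corrector} and the Cauchy--Schwarz inequality, we may replace $\tilde v$ by $q$ in both integrals at the cost of $(R^{-1/2}+\delta)(1+\mathcal E(\x))$.

After integration in $\tau$, and in $y_3$ for the second formula, the factors that multiply $\zeta_R$ are $\mathcal L$-periodic functions of $y'$. Their means are $[q]$ and $a_Y(q,W)$, and the means of their moduli are $\lesssim1$. Replacing them by their means costs $O(R^{-1})$. By Proposition \ref{prop:cell}(i), we arrive at
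\begin{equation}\label{pointwise}
|\Mc\bar\gamma_\e(\x)-s_0(\x)|+|\Mc\mu_\e(\x)-P_0(\x)|\lesssim(R^{-1/2}+\delta)(1+\mathcal E(\x)).
\end{equation}

\textit{Step 3: (Conclusion)} The functions $s_0$ and $P_0$ are bounded by Proposition \ref{prop:cell}(i). Along a subsequence with $\sum\eta_\e<\infty$, estimates \eqref{Ebound} and \eqref{pointwise} show that they are almost everywhere limits of continuous functions. Hence they are measurable.

We integrate \eqref{pointwise} over $\Sigma\setminus\Nc_\e$ and use \eqref{Ebound}. On $\Nc_\e$ we use the Cauchy--Schwarz inequality and the $L^2$-bounds for $\bar\gamma_\e$ and $\mu_\e$. Together with \eqref{moll} this gives
\[
\|\bar\gamma_\e-s_0\|_*+\|\mu_\e-P_0\|_*\lesssim\eta_\e .
\]
Since $\|\bar\gamma_\e-s_\e\|_*\lesssim\e\le\eta_\e$, we get \eqref{est3}, and Theorem \ref{thm:general} applies. Testing $\mu_\e-P_0$ with the constant one and using $|P_\e-P_\e^*|\lesssim1$ gives \eqref{est4}.
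\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Phi(z',z_3):=\varphi(z')+z_3\nu(\varphi(z'))$. On the unit cube, $A_k$ and $y\mapsto\Phi(\e(k+y))$ differ by $O(\e^2)$ in $C^2$. So for small $\e$, the maps that define $X_\e$ differ from the identity on disjoint subsets of $N_\e$. Each of them preserves volume. This gives \ref{A1} and $|\nabla w_\e|\lesssim1/\e$.

At $\x=\varphi(z')$ put $A:=O^T\nabla\Phi(z',0)$, which preserves the third coordinate. Let $\mathcal L:=A(\Z^2\times\{0\})$ and $\kappa:=O^T\nabla_\Sigma\Theta(\x)$. For $m\in\Z^2\times\{0\}$, define $X_\tau$ on $A(m+(0,1)^3)$ as the conjugate of $\Xi(\x,\tau-\kappa\cdot Am,\cdot)$ by $y\mapsto A(m+y)$, and as the identity elsewhere. With $W:=\partial_\tau X_\tau\circ X_\tau^{-1}$, this is a stroke.

Let $\Nc_\e$ consist of the points within a fixed large multiple of $R\e$ from the edges of the patches, so that $|\Nc_\e|\lesssim R\e$. For $\x\notin\Nc_\e$, choose $k_0\in\Z^2$ nearest to $z'/\e$, and put
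\[
t_0:=\Theta(\x_{k_0}),\qquad\Psi_\tau(y):=X_\e(t_0+\e\tau)\Big(\Phi\big(\e(k_0+A^{-1}X_\tau^{-1}(y))\big)\Big).
\]
Conditions (ii) and (iii) of \ref{A2} hold by construction. In the cell $k_0+m$ with $|m|\lesssim R$, the base point and the derivative of the chart differ from their values at $\x$ by $O(R\e)$. By Taylor's formula, the phase differs from $\tau-\kappa\cdot Am$ by $O(R^2\e)$, and this last error is absent if $\Theta\circ\varphi$ is affine. Since $\Xi$ is smooth, the chain rule gives (i) and (iv) with $\delta\lesssim R^2\e$ in general, and with $\delta\lesssim R\e$ in the affine case. We choose $R=\e^{-2/5}$ and $R=\e^{-1/2}$, respectively.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under \ref{A1} alone, ciliated swimmers move like squirmers up to an error of order $\e$. Their slip is tangential and is not affected, at this order, by walls or other swimmers. For a metachronal wave, the limit slip and the leading term of the power are
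\[
s_0=-OK^{-1}L,\qquad \frac1\e\int_\Sigma\big(L^\Gamma-K^{-1}L\cdot L\big)\,dS.
\]
Identity \eqref{gram} is the analogue of the Navier-slip law in \cite{GNR}: a mean velocity $m$ above the carpet corresponds to the mean shear stress $(Km+L)/\e$. The squirmer slip is the velocity at which this stress vanishes.

The formula contains the envelope result for longitudinal waves. Let $C(\tau)=\{y_3\le\frac12\}$, with $W$ tangential on its boundary. Testing with shear flows shows that the mean of $q$ over $\tau$ and $y'$ is constant for $y_3\ge\frac12$. So $-K^{-1}L$ is the mean of $W$ on the wall. If material points move according to $y_1\mapsto y_1+\alpha\sin2\pi(y_1-\tau)$ with $2\pi|\alpha|<1$, then
\[
-K^{-1}L=-\Big(\int_0^12\pi\alpha\cos(2\pi\theta)\,\big(1+2\pi\alpha\cos(2\pi\theta)\big)\,d\theta\Big)e_1=-2\pi^2\alpha^2e_1 .
\]
This is the classical second-order value, which in this case is exact. In particular, the effective slip can be nonzero.

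The power, on the other hand, is not captured by the squirmer flow. Suppose that at every phase some piece of the wall is at rest. If $P_0=0$, then $q$ is rigid in the fluid and vanishes on this piece, so $s_0=0$. Hence, whenever $s_0\not\equiv0$, the power is of exact order $1/\e$, and the ratio of towing power to swimming power is $O(\e)$. This agrees with the scaling found in \cite{OV}.

Some questions remain open. We have prescribed the stroke, rather than deriving it from the internal forces of elastic cilia. The constants are not uniform as two swimmers approach contact. We do not claim that the rates in Corollary \ref{cor} are optimal.

\appendix
\section{Auxiliary results}

\begin{lemma}[Divergence equation]\label{lem:john}
Let $\Dc$ be a dilation of a $\Lambda'$-bi-Lipschitz image of the unit cube. Every $k\in L^2(\Dc)$ with mean zero is the divergence of some $b\in H^1_0(\Dc)^3$ with $\|\nabla b\|\le c(\Lambda')\|k\|$. Consequently, a functional on $H^1_0(\Dc)^3$ that vanishes on divergence-free fields has the form $\phi\mapsto\int p\,\nabla\cdot\phi$, where $\|p\|$ is at most $c(\Lambda')$ times the norm of the functional with respect to $\|\nabla\phi\|$.
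\end{lemma}
\begin{proof}
Such a set is a John domain with a constant depending only on $\Lambda'$. For John domains the first statement is proved in \cite{ADM}, see also \cite{DRS}. The second follows by duality.
\end{proof}

\begin{lemma}[Half-space estimates]\label{lem:half}
Let $\mathbb H$ be a half-space, and let $f\in L^2(\mathbb H)^3$ and $k\in H^1(\mathbb H)$ have bounded support. The problem $-\Delta v+\nabla p=f$, $\nabla\cdot v=k$, $v|_{\partial\mathbb H}=0$ has a solution with
\[
\|\nabla v\|+\|p\|\le c\big(\|f\|_{(\dot H^1_0)^*}+\|k\|\big),\qquad\|\nabla^2v\|+\|\nabla p\|\le c\big(\|f\|+\|\nabla k\|\big).
\]
\end{lemma}
\begin{proof}
See \cite[Section IV.3]{GaldiBook}.
\end{proof}

\begin{lemma}[Tractions]\label{lem:traction}
Let $g,g'\in\G_r$, and let $F$ be a load whose force is supported in a fixed ball, at a fixed distance from $gB$ and $g'B$. For small $\rho\ge0$,
\[
\|h^\rho(g,F)\|_{C^1(\Sigma)}\lesssim\|F\|,\qquad
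\|h^\rho(g,F)-h^0(g',F)\|_{C^0(\Sigma)}\lesssim(\rho+|g-g'|)\|F\|.
\]
\end{lemma}
\begin{proof}
Outside the bodies, $\phi^\rho$ is the sum of the no-slip solution with force $f$ and a linear combination of the $6n$ solutions with rigid boundary values. The coefficients solve a linear system with the positive definite resistance matrix. It therefore suffices to consider these Dirichlet problems, and by compactness of $\G_r$ we may assume that $|g-g'|$ is small.

There is a diffeomorphism that maps $g'B$ onto $gB^\rho$, is the identity outside a small neighbourhood of the bodies that does not meet the support of $f$, and is $O(\rho+|g-g'|)$-close to the identity in $C^6$. After pulling back, the coefficients and boundary data are perturbed by this amount. The energy estimate and local regularity for the Stokes system \cite[Chapter IV]{GaldiBook} then bound the velocity and pressure in $H^4\times H^3$ near the bodies. In the same norms, they bound the perturbation by a constant times $(\rho+|g-g'|)\|F\|$. The claim follows by Sobolev embedding.
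\end{proof}

Finally, we justify measurability and existence. The solution of a quadratic minimization problem whose constraint is imposed on a set depending measurably on a parameter is measurable in that parameter, since it is the limit of the solutions of $L^2$-penalized problems. This applies to $u_\e(t)$ and to the Riesz representatives in Proposition \ref{prop:cell}.

For the dependence on $g$, use the Piola transform of diffeomorphisms that depend smoothly on $g$ and are rigid near each swimmer. It turns \eqref{weak} into a problem on a fixed affine space, with a bilinear form that is smooth in $g$. So for fixed $\e$, the velocity $\xi_\e$ is locally Lipschitz in $g$, uniformly in $t$. Carath\'eodory's theorem gives a unique solution of \eqref{ode} up to the exit time from $\G_r$.

\begin{thebibliography}{99}
\bibitem{APV} Y. Achdou, O. Pironneau, F. Valentin. Effective boundary conditions for laminar flows over periodic rough boundaries. \emph{J. Comput. Phys.} 147 (1998), 187--218.
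\bibitem{ADM} G. Acosta, R. G. Dur\'an, M. A. Muschietti. Solutions of the divergence operator on John domains. \emph{Adv. Math.} 206 (2006), 373--401.
\bibitem{AOS} G. C. Antunes, C. Obst, H. Stark. Confinement-induced motion of ciliates. arXiv:2601.11424, 2026.
\bibitem{Blake71} J. R. Blake. A spherical envelope approach to ciliary propulsion. \emph{J. Fluid Mech.} 46 (1971), 199--208.
\bibitem{Blake72} J. R. Blake. A model for the micro-structure in ciliated organisms. \emph{J. Fluid Mech.} 55 (1972), 1--23.
\bibitem{Brennen} C. Brennen. An oscillating-boundary-layer theory for ciliary propulsion. \emph{J. Fluid Mech.} 65 (1974), 799--824.
\bibitem{DZBV} K. Das, H. Zhu, M. Bonnet, S. Veerapaneni. Squirmers with arbitrary shape and slip: modeling, simulation, and optimization. arXiv:2602.19336, 2026.
\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka, K. Schumacher. A decomposition technique for John domains. \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010), 87--114.
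\bibitem{GNR} M. Gahn, M. Neuss-Radu. Effective interface laws of Navier-slip-type involving the elastic displacement for Stokes flow through a thin porous elastic layer. arXiv:2508.04607, 2025.
\bibitem{Galdi99} G. P. Galdi. On the steady self-propelled motion of a body in a viscous incompressible fluid. \emph{Arch. Ration. Mech. Anal.} 148 (1999), 53--88.
\bibitem{GaldiBook} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems.} 2nd ed., Springer, 2011.
\bibitem{HPZ} M. Higaki, C. Prange, J. Zhuge. Large-scale regularity for the stationary Navier--Stokes equations over non-Lipschitz boundaries. \emph{Anal. PDE} 17 (2024), 171--242.
\bibitem{HV} Y. Hosaka, A. Vilfan. Odd slip at chiral active surfaces. arXiv:2609.17005, 2026.
\bibitem{ISP} T. Ishikawa, M. P. Simmonds, T. J. Pedley. Hydrodynamic interaction of two swimming model micro-organisms. \emph{J. Fluid Mech.} 568 (2006), 119--160.
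\bibitem{IOI} H. Ito, T. Omori, T. Ishikawa. Swimming mediated by ciliary beating: comparison with a squirmer model. \emph{J. Fluid Mech.} 874 (2019), 774--796.
\bibitem{JM} W. J\"ager, A. Mikeli\'c. On the roughness-induced effective boundary conditions for an incompressible viscous flow. \emph{J. Differential Equations} 170 (2001), 96--122.
\bibitem{Lighthill} M. J. Lighthill. On the squirming motion of nearly spherical deformable bodies through liquids at very small Reynolds numbers. \emph{Comm. Pure Appl. Math.} 5 (1952), 109--118.
\bibitem{OV} N. Osterman, A. Vilfan. Finding the ciliary beating pattern with optimal efficiency. \emph{Proc. Natl. Acad. Sci. USA} 108 (2011), 15727--15732.
\bibitem{RLK} J. P. Raimondi, F. Ling, E. Kanso. Cilia-driven transport in confined ducts: an active porous media model. arXiv:2605.21567, 2026.
\bibitem{STT} J. San Mart\'in, T. Takahashi, M. Tucsnak. A control theoretic approach to the swimming of microscopic organisms. \emph{Quart. Appl. Math.} 65 (2007), 405--424.
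\bibitem{StoneSamuel} H. A. Stone, A. D. T. Samuel. Propulsion of microorganisms by surface distortions. \emph{Phys. Rev. Lett.} 77 (1996), 4102--4104.
\bibitem{Taylor} G. I. Taylor. Analysis of the swimming of microscopic organisms. \emph{Proc. R. Soc. Lond. A} 209 (1951), 447--461.
\end{thebibliography}

\end{document}
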